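# A spectral characterization of Hall's regular $p$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite $p$-group is regular if and only if all representations of all its subgroups have submultiplicative spectrum, and if and only if the Adams operations take characters of its subgroups to characters. In every representation of a regular $p$-group, and of a powerful $p$-group with $p$ odd, the eigenvalues of $A$, $B$ and $AB$ can be listed as $\alpha_i$, $\beta_i$ and $\alpha_i\beta_i$. The key fact is that the power maps of these groups are endomorphisms of the class algebra. For every prime $p>100$ we also construct two V-regular $p$-groups whose direct product is irregular. These results answer the three questions left open by Grunenfelder, Košir, Omladič and Radjavi, and correct their classification in the metabelian case.

## 1. Introduction

Representations are complex and finite-dimensional, and $\sigma(A)$ is the spectrum of a matrix $A$. A representation $\rho$ of a finite group $G$ is *submultiplicative* if
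$$\sigma(\rho(xy))\subseteq\sigma(\rho(x))\,\sigma(\rho(y))\qquad(x,y\in G).$$
The group has *property* $(\tilde s)$ if all its irreducible representations are submultiplicative. It has *property* $(\hat s)$ if all its subgroups have $(\tilde s)$.

Write $X^q$ for the subgroup generated by the $q$-th powers in a group $X$, and $\gamma_k(X)$ for the lower central series. A finite $p$-group $G$ is

- *regular* [PH] if $(xy)^p\in x^py^p(\langle x,y\rangle')^p$ for all $x,y\in G$;
- *V-regular* [W] if all its finite direct powers are regular;
- *potent* [GJ] if $\gamma_{p-1}(G)\le G^p$.

We use the word potent only for odd $p$. For such $p$, every *powerful* group, meaning one with $G'\le G^p$, is potent. The Adams operations on class functions are given by $(\psi^n\chi)(g)=\chi(g^n)$.

### Previous results

Submultiplicative spectra were introduced by Lambrou, Longstaff and Radjavi [LLR]. An irreducible matrix group with this property is nilpotent and finite modulo scalars [RR, §3.3].

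The strongest results on $(\hat s)$ known to us are those of Grunenfelder, Košir, Omladič and Radjavi [GKOR]. They state that $p$-groups with $(\hat s)$ are V-regular. In the other direction, they state that $p$-abelian groups and metabelian V-regular groups have $(\hat s)$. They leave three questions open.

1. Does every V-regular $p$-group have $(\hat s)$?
2. Are $(\tilde s)$ and $(\hat s)$ equivalent for $p$-groups?
3. Is the direct product of two V-regular $p$-groups V-regular? This question was studied by Groves [Gr] in 1973.

Their deduction of V-regularity uses the assertion that $(\hat s)$ is preserved by direct products. That assertion is false (see §6), and the correct condition is regularity itself.

### New results

**Theorem A.** *For a finite group $G$ the following are equivalent. In (3)–(6), $H$ ranges over all subgroups of $G$.*

1. *$G$ is nilpotent and its Sylow subgroups are regular.*
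2. *$G$ has property $(\hat s)$.*
3. *For every representation $\rho$ of $H$ and all $x,y\in H$, the eigenvalues of $\rho(x),\rho(y),\rho(xy)$ can be listed, with multiplicities, as $(\alpha_i),(\beta_i),(\alpha_i\beta_i)$.*
4. *For every irreducible representation $\rho$ of $H$, of degree $d$, and all $x,y\in H$, each eigenvalue of $\rho(xy)$ is at arc distance less than $2\pi/(3d)$ from $\sigma(\rho(x))\sigma(\rho(y))$.*
5. *For every character $\chi$ of $H$ and every $n\ge1$, $\psi^n\chi$ is a character.*
6. *For every $\chi\in\operatorname{Irr}(H)$ and every $n\ge1$, $\psi^n\chi$ is a positive integer multiple of an irreducible character.*

Thus Question 1 has a positive answer. Condition (4) also answers, for finite groups, the closing question of Mastnak, McNamara and Yu [MMY], who asked whether approximate submultiplicativity can define a well-known class of groups. Its constant is sharp, since $S_3$ satisfies (4) with "at most" in place of "less than".

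The main implication follows from a theorem that also covers many irregular groups.

**Theorem B.** *Let $G$ be a regular or potent finite $p$-group.*

1. *For each $n\ge1$, the linear extension of $g\mapsto g^n$ restricts to a ring endomorphism of $Z(\mathbb CG)$.*
2. *For each $\chi\in\operatorname{Irr}(G)$ and $n\ge1$, $\psi^n\chi$ is a positive integer multiple of an irreducible character $\chi^{[n]}$.*
3. *Let $\rho$ be irreducible, and let $\mu_g$ be the probability distribution of the eigenvalues of $\rho(g)$, counted with multiplicity. Then, with convolution taken on the unit circle,*
$$\frac1{|G|}\sum_{g\in G}\mu_{xy^g}=\mu_x*\mu_y\qquad(x,y\in G).$$
4. *In every representation $\rho$ of $G$, the eigenvalues of $\rho(x),\rho(y),\rho(xy)$ can be listed, with multiplicities, as $(\alpha_i),(\beta_i),(\alpha_i\beta_i)$.*

Parts (1)–(3) can be deduced from Kirillov's character formula where it is available. This includes groups of class less than $p$ and finite quotients of suitable torsion-free $p$-adic groups [BS, GS]. Our strategy of conjugating the two factors of a product separately is modelled on Drinfeld's argument in [BS]. Our proof uses no Lie ring and needs no restriction on class or torsion.

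**Corollary C.** *Properties $(\tilde s)$ and $(\hat s)$ are equivalent for finite $p$-groups exactly when $p=2$. For odd $p$, every finite $p$-group is a section of a finite $p$-group with $(\tilde s)$.*

**Theorem D.** *For every prime $p>100$ there are two-generator V-regular $p$-groups $G_1,G_2$ such that $G_1\times G_2$ is not regular.*

We make no claim about Question 3 for smaller primes.

**Conventions.** We write $u^v=v^{-1}uv=u[u,v]$, and use the following standard facts [Hu, §§III.9–10].

- Sections of regular groups are regular, and $C_p\wr C_p$ is not regular.
- For odd $p$, a $p$-group with cyclic derived subgroup is regular.
- In a regular group, $(uv)^q\in u^qv^q(\langle u,v\rangle')^q$ for every power $q$ of $p$.
- The Hall–Petresco formula holds in any group:
$$u^qv^q=(uv)^q\,c_2^{\binom q2}\cdots c_q^{\binom qq},\qquad c_j\in\gamma_j(\langle u,v\rangle).$$

## 2. Powers and commutators

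In this section $M$ is a regular or potent $p$-group, $\gamma_k=\gamma_k(M)$, and $q$ is a power of $p$, possibly $1$. The first lemma is of a familiar kind (compare [GJ]). We prove the form we need.

**Lemma 1.** *Let $k\ge1$, $u\in M$ and $v\in\gamma_k$.*

(a) *$(uv)^q\equiv u^qv^q\pmod{\gamma_{k+1}^q}$.*

(b) *$\{(uw)^q:w\in\gamma_k\}=u^q\gamma_k^q$.*

(c) *$[u^q,v]\equiv[u,v]^q\equiv[u,v^q]\pmod{\gamma_{k+2}^q}$. In particular, $[M,\gamma_k^q]\le\gamma_{k+1}^q$.*

(d) *If $M$ is potent, then $\gamma_{k+p-2}\le\gamma_k^p$.*

*Proof.* We first show that, for fixed $q$, statement (a) for all $k$ implies (b) and (c).

The inclusion $\subseteq$ in (b) is immediate. By (a), $w\mapsto w^q$ induces a homomorphism $\gamma_k\to\gamma_k^q/\gamma_{k+1}^q$, which is onto because its image contains generators. Given $e\in\gamma_k^q$, we can therefore choose $w\in\gamma_k$ with $u^qe\in(uw)^q\gamma_{k+1}^q$. Downward induction on $k$ proves (b). For (c), apply (a) at level $k+1$ to
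$$(u^q)^v=(u[u,v])^q,\qquad (v^q)^u=(v[v,u])^q.$$

If $M$ is regular, (a) holds because $\langle u,v\rangle'\le\gamma_{k+1}$.

Now let $M$ be potent. We prove (d) by induction on $k$, the case $k=1$ being the definition. The Hall–Petresco formula for $(v[v,u])^p$ gives $[v^p,u]\in\gamma_{k+1}^p\gamma_{k+p}$. Hence
$$\gamma_{k+p-1}\le[\gamma_k^p,M]\le\gamma_{k+1}^p\gamma_{k+p},$$
and nilpotency gives $\gamma_{k+p-1}\le\gamma_{k+1}^p$.

In the Hall–Petresco formula for $u,v$ we have $c_j\in\gamma_{k+j-1}$. So (d) gives (a), and therefore (b), for $q=p$. By repeated use of (b) and (d), every element of $\gamma_{i+r(p-2)}$ is the $p^r$-th power of an element of $\gamma_i$.

For general $q$, let $2\le j\le q$ and let $p^r$ be the largest power of $p$ dividing $j$. Then $j-2\ge r(p-2)$, so $c_j$ is the $p^r$-th power of an element of $\gamma_{k+1}$. Since $q/p^r$ divides $\binom qj$, (a) follows. ∎

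Put $Q_k(q)=\gamma_{k+1}^q/\gamma_{k+2}^q$. By Lemma 1, this is a central subgroup of $M/\gamma_{k+2}^q$, and $c\mapsto c^q$ induces a homomorphism of $\gamma_{k+1}/\gamma_{k+2}$ onto it. Thus
$$M\times\gamma_k\to Q_k(q),\qquad \{u,v\}_q=[u,v]^q\gamma_{k+2}^q,$$
is multiplicative in each variable, and its values generate $Q_k(q)$.

**Definition.** A pair $(x,y)$ of elements of $M$ is *$q$-full* in $M$ if, for each $k\ge1$, every element of $Q_k(q)$ has the form $\{x,v\}_q\{y,w\}_q$ with $v,w\in\gamma_k$.

A generating pair is $q$-full for every $q$, and fullness passes to quotients.

Also, *a $p$-full pair is $q$-full for every $q\ge p$*. Indeed, given $c\in\gamma_{k+1}$, choose $v,w$ so that $c_0=c^{-1}[x,v][y,w]$ satisfies $c_0^p\in\gamma_{k+2}^p$. By Lemma 1(b), $c_0^p=e^p$ for some $e\in\gamma_{k+2}$. Hence $c_0^q\in\gamma_{k+2}^q$.

**Lemma 2.** *Let $(x,y)$ be $p$-full in $M$, and let $(g,h)$ be uniformly distributed in $M\times M$. Then both*
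$$F_1(g,h)=(x^gy^h)^p\quad\text{and}\quad F_2(g,h)=(x^g)^p(y^h)^p$$
*are uniformly distributed on the coset $x^py^p\gamma_2^p$.*

*Proof.* Both lie in this coset by Lemma 1(a). For $v,w\in\gamma_k$ we have
$$x^{gv}\equiv x^g[x,v],\qquad y^{hw}\equiv y^h[y,w]\pmod{\gamma_{k+2}}.$$
Lemma 1(a) at level $k+1$ therefore gives, for $i=1,2$,
$$F_i(gv,hw)\equiv F_i(g,h)\,[x,v]^p[y,w]^p\pmod{\gamma_{k+2}^p}.$$
The map $(g,h)\mapsto(gv,hw)$ is a bijection. By fullness, the distribution of $F_i$ modulo $\gamma_{k+2}^p$ is thus invariant under all of $Q_k(p)$.

In other words, the mass of each coset of $\gamma_{k+1}^p$ is shared equally among the cosets of $\gamma_{k+2}^p$ that it contains. This holds for all $k\ge1$, so the distribution is uniform. ∎

## 3. Power maps on the class algebra

Two-generator subgroups of a potent group need not be potent. The next lemma supplies a replacement for them.

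**Lemma 3.** *Let $G$ be regular or potent. One can assign to each pair $x,y\in G$ a regular or potent subgroup $M=M(x,y)$ containing $x,y$, such that*

(i) *$(x,y)$ is $p$-full in $M$;*

(ii) *$M(x^g,y^h)=M$ for all $g,h\in M$.*

*Proof.* If $G$ is regular, take $M=\langle x,y\rangle$. Then (i) is clear, and (ii) follows from $M'\le\Phi(M)$.

Otherwise $G$ is potent. Call a subgroup $U\le G$ *root-closed* if
$$a\in G,\quad a^p\in\gamma_{p-1}(U)\quad\Longrightarrow\quad a\in U.$$
Intersections of root-closed subgroups are root-closed. Let $M=M(x,y)$ be the smallest one containing $x$ and $y$, and write $\gamma_k=\gamma_k(M)$. Every element of $\gamma_{p-1}\le G^p$ has a $p$-th root in $G$ by Lemma 1(b), and this root lies in $M$. So $M$ is potent.

(i) Fix $k$. Let $T\le Q_k(p)$ be the subgroup of all products $\{x,v\}_p\{y,w\}_p$, and put
$$U=\{u\in M:\ \{u,v\}_p\in T\text{ for all }v\in\gamma_k\}.$$
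This is a subgroup containing $x$, $y$ and $M'$, so it is normal in $M$. It suffices to show that $U$ is root-closed, for then $U=M$ and $T=Q_k(p)$.

Suppose $a^p\in\gamma_{p-1}(U)$. Then $a\in M$. The three subgroups lemma and Lemma 1(d) give
$$[\gamma_k,\gamma_{p-1}(U)]\le[\gamma_k,\underbrace{U,\dots,U}_{p-1}]\le[\gamma_{k+p-2},U]\le[\gamma_k^p,U].$$
By Lemma 1(b) and (c), the image of the last group in $Q_k(p)$ lies in $T$. For $v\in\gamma_k$, the element $\{a,v\}_p$ is the image of $[a^p,v]$, again by Lemma 1(c). So it lies in $T$, and $a\in U$.

(ii) Let $M_1=M(x^g,y^h)\le M$, and now put $U=M_1M'$. Then $x,y\in U$, and Lemma 1(d) gives
$$\gamma_{p-1}(U)\le\gamma_{p-1}(M_1)\gamma_p\le\gamma_{p-1}(M_1)\gamma_2^p.$$
Suppose $a^p\in\gamma_{p-1}(U)$. Then $a\in M$, and $a^p\gamma_2^p$ meets $\gamma_{p-1}(M_1)$. By Lemma 1(b) there is $w\in M'$ with $(aw)^p\in\gamma_{p-1}(M_1)$. Hence $aw\in M_1$ and $a\in U$.

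So $U$ is root-closed and $M_1M'=M$. Since $M'\le\Phi(M)$, we get $M_1=M$. ∎

*Proof of Theorem B(1)–(3).* Let $C,D$ be conjugacy classes of $G$. By Lemma 3(ii), the sets
$$\{(x^g,y^h):g,h\in M(x,y)\},\qquad (x,y)\in C\times D,$$
partition $C\times D$. Applying Lemma 2 to each of them gives, in $\mathbb CG$,
$$\sum_{x\in C,\ y\in D}(xy)^p=\sum_{x\in C,\ y\in D}x^py^p.$$
Let $P_n$ be the linear extension of $g\mapsto g^n$. It preserves $Z(\mathbb CG)$, and we have just shown that $P_p$ is a unital ring endomorphism of this algebra.

The unital algebra homomorphisms $Z(\mathbb CG)\to\mathbb C$ are the maps $\omega_\chi=\chi/\chi(1)$, for $\chi\in\operatorname{Irr}(G)$. Hence $\omega_\chi\circ P_p$ is one of them. Evaluating on class sums, we find for $n=p$ an irreducible character $\chi^{[n]}$ with
$$\frac{\chi(g^n)}{\chi(1)}=\frac{\chi^{[n]}(g)}{\chi^{[n]}(1)}\qquad(g\in G).\tag{3.1}$$
For $p\nmid n$ the same holds by Galois conjugation. By composition it holds for all $n\ge1$. Since $\psi^n\chi$ is a virtual character, $\chi(1)/\chi^{[n]}(1)$ is an integer. This proves (2).

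By (3.1), every $\omega_\chi\circ P_n$ is multiplicative. The $\omega_\chi$ separate points of $Z(\mathbb CG)$, so (1) follows.

Finally, (3.1) is the $n$-th moment of $\mu_g$. Every irreducible character $\theta$ satisfies
$$\frac1{|G|}\sum_{g\in G}\frac{\theta(xy^g)}{\theta(1)}=\frac{\theta(x)}{\theta(1)}\cdot\frac{\theta(y)}{\theta(1)}.$$
Taking $\theta=\chi^{[n]}$ shows that the two measures in (3) have the same moments, so they are equal. ∎

## 4. Matching the eigenvalues

We use a theorem of M. Hall [MH]: *if $A$ is an abelian group of order $d$ and $c_1,\dots,c_d\in A$ have sum zero, then $c_i=a_i-b_i$ for two enumerations $(a_i)$ and $(b_i)$ of $A$.*

*Proof of Theorem B(4).* Restrict $\rho$ to $M(x,y)$, decompose it, and pass to the image of an irreducible constituent. We may thus assume that $(x,y)$ is $p$-full in a regular or potent irreducible matrix group $M\le GL_d(\mathbb C)$, with character $\chi$.

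Let $q$ be the exponent of $M'$. If $q=1$, then $d=1$ and there is nothing to prove. If $q=p$, then $M$ is regular by Lemma 1(a). In this case we may restrict to $\langle x,y\rangle$ and decompose again, and so assume $M=\langle x,y\rangle$. In all remaining cases, therefore, $q\ge p$ and $(x,y)$ is $(q/p)$-full.

Put $z=(xy)^{-1}$. By Lemma 1(a) and (c), all $q$-th powers in $M$ are scalar, and $x^qy^qz^q=I$.

Let $k\ge1$ be maximal with $\gamma_{k+1}^{q/p}\ne1$. Then $Q_k(q/p)=\gamma_{k+1}^{q/p}$ is a nontrivial group of scalars. By fullness, the subgroup
$$K=\{u\in M:\ [u,v]^{q/p}=1\text{ for all }v\in\gamma_k\}$$
does not contain both $x$ and $y$. So at least two of $x,y,z$ lie outside $K$.

*Claim. If $u\notin K$, each $q$-th root of the scalar $u^q$ is an eigenvalue of $u$ of multiplicity $d/q$.*

Choose $v\in\gamma_k$ with $[u,v]^{q/p}=\omega I$ and $\omega\ne1$. Take any factorization $q/p=rt$, and put $\theta=\chi^{[r]}$. By (3.1), if $c^r=\lambda I$, then $c$ acts as the scalar $\lambda$ in the representation affording $\theta$. In that representation, therefore, $\gamma_{k+2}^t$ acts trivially and $[u,v]^t$ acts as $\omega$. By Lemma 1(c), $[u,v^t]$ also acts as $\omega$. Hence
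$$\theta(u)=\theta(u[u,v^t])=\omega\,\theta(u).$$
So $\theta(u)=0$, that is, $\chi(u^r)=0$. By Galois conjugation, $\chi(u^j)=0$ whenever $q\nmid j$. Fourier inversion proves the claim.

Rescale $x,y,z$ by scalars with product $1$ so that all three have $q$-th power $I$. Two of them now have every $q$-th root of unity as an eigenvalue of multiplicity $d/q$. These two have the same determinant $\pm1$, so the third has determinant $1$. Write its eigenvalues as $e^{2\pi i c_j/q}$, where $c_j\in\mathbb Z/q$ and $\sum c_j=0$.

Apply M. Hall's theorem to the elements $(-c_j,0)$ of $\mathbb Z/q\times\mathbb Z/(d/q)$, and project to the first factor. After a change of sign, we obtain sequences $(a_j)$ and $(b_j)$, each taking every value in $\mathbb Z/q$ exactly $d/q$ times, with $a_j+b_j+c_j=0$. Thus the eigenvalues of $x,y,z$ can be arranged in triples with product $1$, as required. ∎

## 5. Proof of Theorem A

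Condition (1) passes to subgroups. An irreducible representation of a nilpotent group is a tensor product of irreducible representations of its Sylow subgroups. So Theorem B gives (1)⇒(3) and (1)⇒(6). The implications (3)⇒(2)⇒(4) and (6)⇒(5) are clear.

Conditions (4) and (5) pass to sections. It therefore suffices to show that both fail for a group $G$ that violates (1) while all its proper sections satisfy (1).

For a prime $\ell$, put $\zeta_\ell=e^{2\pi i\lfloor\ell/2\rfloor/\ell}$. Its arc distance from $1$ is at least $2\pi/3$. So every $r$-th root of $\zeta_\ell$ has arc distance at least $2\pi/(3r)$ from $1$.

**Case 1: $G$ is not nilpotent.** Then $G$ is a minimal non-nilpotent group with trivial centre. By Schmidt's theorem [Hu, III.5.2], it is a Frobenius group $E\rtimes C_r$, where $E$ is an elementary abelian $\ell$-group and $r\ne\ell$ are primes. All elements outside $E$ have order $r$.

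A nontrivial linear character of $E$ induces an irreducible representation $\rho$ of degree $r$. Choose $e\in E$ such that $\rho(e)$ has an eigenvalue $\lambda$ with $\lambda^r=\zeta_\ell$. Write $e=xy$ with $x,y\notin E$. Then $(\lambda/\alpha\beta)^r=\zeta_\ell$ for all eigenvalues $\alpha$ of $\rho(x)$ and $\beta$ of $\rho(y)$. So (4) fails.

Applying $\psi^r$ to the regular character gives the function equal to $|G|$ on $\{1\}\cup(G\setminus E)$ and to $0$ elsewhere. If it were a character, this set would be its kernel. The set is not a subgroup, so (5) fails.

**Case 2: $G$ is nilpotent.** By minimality, $G=\langle x,y\rangle$ is a $p$-group with
$$z=(x^py^p)^{-1}(xy)^p\notin(G')^p.$$
The quotient $G/(G')^p$ is irregular, so $(G')^p=1$. For $g,h\in G$, the proper subgroup $\langle g\rangle G'$ is regular, and hence
$$(g^p)^h=(g[g,h])^p=g^p.$$
Thus $G^p$ is central, and $z$ is a central element of $G'$ of order $p$.

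Choose an irreducible representation $\rho$ with $\rho(z)=\zeta_pI$. Its degree $d$ is at least $p$, because $z\in G'$. Write $\rho(g^p)=f(g)I$, so that $f(xy)=\zeta_pf(x)f(y)$. Any eigenvalues $\alpha,\beta,\lambda$ of $\rho(x),\rho(y),\rho(xy)$ satisfy $(\lambda/\alpha\beta)^p=\zeta_p$. So (4) fails.

The character $\chi$ of $\rho$ satisfies $\psi^p\chi=d\cdot f$. A character of degree $d$ all of whose values have modulus $d$ is afforded by scalar matrices. Since $f$ is not a homomorphism, (5) fails. ∎

## 6. Subgroups and direct products

*Proof of Corollary C.* Let $p$ be odd. The congruence group $1+pM_n(\mathbb Z/p^n)$ is powerful, so it has $(\tilde s)$ by Theorem B. Its subgroup of upper unitriangular matrices of the form $(p^{j-i}a_{ij})$ maps onto $UT_n(\mathbb F_p)$ by
$$(p^{j-i}a_{ij})\mapsto(a_{ij}\bmod p).$$
Every finite $p$-group embeds in some $UT_n(\mathbb F_p)$, which proves the statement about sections. In particular, some $p$-groups with $(\tilde s)$ are irregular, and these fail $(\hat s)$ by Theorem A.

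A nonabelian $2$-group has a quotient whose derived subgroup has order $2$. A nonlinear irreducible representation of this quotient contains matrices $A,B$ with $A^2$ and $B^2$ scalar and $(AB)^2=-A^2B^2$. It is not submultiplicative. So for $2$-groups both properties are equivalent to commutativity. ∎

**A correction to [GKOR].** For odd $p$, let
$$X=\langle a,b\mid a^{p^p}=b^{p^{p-1}}=1,\ a^b=a^{1+p}\rangle.$$
Its derived subgroup is cyclic. So $X$ is regular and metabelian, and it has $(\hat s)$ by Theorem A. We show that the direct product of $p$ copies of $X$ is irregular.

Put $\mathbf a=(a,\dots,a)$ and $\mathbf b=(1,b,\dots,b^{p-1})$. The element $\mathbf b$ acts on $\langle a\rangle\times\dots\times\langle a\rangle$ diagonally, with entries $t_m=(1+p)^m$ for $0\le m<p$. The difference of any two distinct entries is $p$ times a unit.

In additive notation, the submodule $A$ generated by $\mathbf a$ is spanned by the vectors
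$$w_j=\Big(\prod_{i<j}(t_m-t_i)\Big)_{0\le m<p},\qquad 0\le j<p.$$
Here $w_j=p^je_j$, where the $e_j$ are the rows of a triangular matrix with units on the diagonal. Hence $A/pA$ has dimension $p$. It is a cyclic module on which $\mathbf b$ is unipotent, so it is isomorphic to $\mathbb F_p[t]/(t-1)^p$. Therefore $\langle\mathbf a,\mathbf b\rangle=A\rtimes\langle\mathbf b\rangle$ maps onto $C_p\wr C_p$.

Thus $X$ has $(\hat s)$ but is not V-regular. In the arXiv numbering of [GKOR], this contradicts Corollary 2.5, the second assertion of Theorem 3.3, Proposition 3.6, the implication (1)⇒(2) of Theorem 6.7, and Corollary 6.8. The error is in Corollary 2.5. An irreducible representation of a *subgroup* of a direct product is in general only a constituent of a restricted tensor product, and submultiplicativity does not pass to constituents.

**Sharpness of potency.** In Theorem B, the hypothesis $\gamma_{p-1}(G)\le G^p$ cannot be replaced by $\gamma_p(G)\le G^{p^m}$ for any $m$. Let $\omega=e^{2\pi i/p}$. Let $G\le GL_p(\mathbb C)$ be generated by the cyclic permutation matrix $P$, the matrix $D=\operatorname{diag}(\omega,1,\dots,1)$, and a scalar of order $p^{m+1}$. Then $\gamma_p(G)=\langle\omega I\rangle\le G^{p^m}$, but $D^p=P^p=I$ and $(DP)^p=\omega I$.

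## 7. Proof of Theorem D

This section is independent of the preceding ones. The irregularity of $C_p\wr C_p$ is carried, in commutator weight $p$, by the module
$$S=\det\otimes\operatorname{Sym}^{p-2}(\mathbb F_p^2)$$
for the monoid $M_2(\mathbb F_p)$. This module is irreducible even for $GL_2(\mathbb F_p)$. Since $\det^p=\det$ over $\mathbb F_p$, it can also occur in weight $3p-2$. We find such a second copy consisting of $p$-th powers, and then identify the two copies.

Fix $p>100$ and put $N=3p-2$. Square brackets now denote Lie brackets, and $(u,v)$ denotes a group commutator where one is indicated.

Let $\mathfrak f=\bigoplus\mathfrak f_{a,b}$ be the free Lie algebra over $\mathbb Q_p$ on $x,y$, with its bigrading. Single subscripts refer to total degree. Let $\mathfrak e$ be the span of all $(\operatorname{ad}u)^{p-1}v$ with $u,v\in\mathfrak f$. It is invariant under endomorphisms and, by polarization, under derivations. So it is a bigraded ideal. Put
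$$\mathfrak g=\mathfrak f/(\mathfrak e+\mathfrak f_{>N}).$$

**Lemma 4.** *The $GL_2(\mathbb Q_p)$-module $\mathfrak g_N$ contains $\det^p\otimes\operatorname{Sym}^{p-2}(\mathbb Q_p^2)$.*

*Proof.* This is the irreducible module of highest weight $(2p-2,p)$. By Witt's formula, its multiplicity in $\mathfrak f_N$ is
$$m=\dim\mathfrak f_{2p-2,p}-\dim\mathfrak f_{2p-1,p-1}=\frac1N\left(\binom Np-\binom N{p-1}\right)=\frac{p-1}{pN}\binom N{p-1}.$$
By complete reducibility, it suffices to show that $\dim\mathfrak e_{2p-2,p}<m$.

Put $\tau=(2/3)^{2p-2}(1/3)^p$. The binomial distribution with parameters $N$ and $1/3$ has its mode at $p-1$. So $2\tau\binom N{p-1}\ge1/(N+1)$, and
$$\tau m\ge\frac{p-1}{2pN(N+1)}>\frac1{19p^2}.$$

Let $t=N/(N+2)$, and choose a bihomogeneous basis of $\mathfrak f$. Give a basis element $e$ of bidegree $(a,b)$ the weight $w_e=(2t/3)^a(t/3)^b$. The Poincaré–Birkhoff–Witt theorem gives
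$$\prod_e(1-w_e)^{-1}=(1-t)^{-1}=3p/2.$$
In particular, $\sum_e w_e\le\log(3p/2)$. Since $w_e\le2/3$, we have $1-\frac43w_e\ge(1-w_e)^2$. So the total weight of the monomial basis of $\operatorname{Sym}^{p-1}(\mathfrak f)$ is at most
$$(3/4)^{p-1}\prod_e\left(1-\tfrac43w_e\right)^{-1}\le(3/4)^{p-1}(3p/2)^2.$$
Now $\mathfrak e$ is the image of $\operatorname{Sym}^{p-1}(\mathfrak f)\otimes\mathfrak f$ under a bigraded map, and $t^{-N}<8$. Hence
$$\tau\dim\mathfrak e_{2p-2,p}<18p^2\log(3p/2)\,(3/4)^{p-1}.$$
It remains to check that $342p^4\log(3p/2)<(4/3)^{p-1}$. At $p=101$ the left side is less than $2\cdot10^{11}$ and the right side exceeds $3\cdot10^{12}$. The ratio of the right side to the left increases thereafter. ∎

Make $\mathfrak g$ a group under the Baker–Campbell–Hausdorff product $*$. The $n$-th power of $u$ is then $nu$. Let $\Gamma$ be the closed subgroup generated by $x,y$, which is a nilpotent pro-$p$ group, and let $\Gamma'$ be its closed derived subgroup. Let $L\subset\mathfrak g$ be the $\mathbb Z_p$-Lie ring generated by $x,y$. It is bigraded.

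**Lemma 5.** *We have $L_N\subseteq\Gamma'$, and $(xy)^p=x^py^pc^p$ in $\Gamma$ for some $c\in\Gamma'$.*

*Proof.* **Step 1: denominators.** Write $Z=x*y=\sum Z_{a,b}$. Since $(\operatorname{ad}u)^{p-1}=0$ for all $u\in\mathfrak g$, the operator $e^{\operatorname{ad}Z}=e^{\operatorname{ad}x}e^{\operatorname{ad}y}$ preserves $L$. So does its logarithm $\operatorname{ad}Z$, because $(e^{\operatorname{ad}Z}-1)^{p-1}=0$.

Differentiating $(sx)*y$ and $x*(sy)$ at $s=1$ gives the standard formulas
$$\sum aZ_{a,b}=\frac{\operatorname{ad}Z}{e^{\operatorname{ad}Z}-1}\,x,\qquad \sum bZ_{a,b}=\frac{\operatorname{ad}Z}{1-e^{-\operatorname{ad}Z}}\,y.$$
The two power series have $p$-integral coefficients in degrees below $p-1$. Thus $aZ_{a,b}$ and $bZ_{a,b}$ lie in $L$. Since $N<3p$, and $Z_{a,0}=Z_{0,a}=0$ for $a>1$, we conclude that
$$Z_{a,b}\in L\ \text{ for }(a,b)\ne(p,p),\qquad pZ_{p,p}\in L.\tag{7.1}$$
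It follows that $\operatorname{ad}Z_{p,p}$ preserves $L$.

**Step 2: cosets.** Let $I\subseteq\mathfrak g_{\ge2}$ be a $\mathbb Z_p$-Lie subring, and let $u\in\mathfrak g$ satisfy $[u,I]\subseteq I$. We claim that
$$u*I=u+I.\tag{7.2}$$
For $v\in I$, the substitution $x\mapsto u$, $y\mapsto v$ sends $Z_{p,p}$ into $\mathfrak g_{\ge3p}=0$. By (7.1), therefore, $u*v=u+v+R(v)$, where $R$ is a fixed $\mathbb Z_p$-combination of Lie monomials of length at least $2$ in $u,v$. So $R(v)\in I$, which gives one inclusion.

If $v\equiv v'$ modulo $\mathfrak g_{\ge j}$, then $R(v)\equiv R(v')$ modulo $\mathfrak g_{\ge j+1}$. Hence for $v_0\in I$ the iteration $v\mapsto v_0-R(v)$, started at $v_0$, reaches a fixed point in $I$. This gives the other inclusion. In particular, $I$ is a subgroup.

**Step 3: the derived subgroup.** Put
$$w=\tfrac12[x,y]+Z_{p,p},\qquad J=\mathbb Z_pw+L_{\ge3}.$$
By Step 1, $[L,J]$ and $[J,J]$ lie in $L_{\ge3}$, and $pL_{\ge2}\subseteq J$. We show that $J\subseteq\Gamma'$.

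Both terms of $w$ have even degree, and $y*x=-((-x)*(-y))$. Therefore
$$x*y\in x+y+w+L_{\ge3},\qquad y*x\in x+y-w+L_{\ge3}.$$
By (7.2), the group commutator $c_0=(x,y)$ lies in $J$. Its leading term is $[x,y]$, so $c_0\in2w+L_{\ge3}$.

For $v\in J$ and $g\in\{x,y\}$, we have
$$v^g=e^{-\operatorname{ad}g}v\in v+L_{\ge3}=v*L_{\ge3}.$$
So the group commutator $(v,g)$ lies in $L_{\ge3}$. Thus, for $k\ge3$ and $g_i\in\{x,y\}$, the left-normed group commutators $(x,y,g_3,\dots,g_k)$ lie in $\Gamma'\cap L_{\ge k}$. Their components of degree $k$ span $L_k$. Downward induction on $k$ gives $L_{\ge3}\subseteq\Gamma'$. By (7.2) again, $J=(\mathbb Z_pc_0)*L_{\ge3}\subseteq\Gamma'$.

**Step 4: the relation.** The group elements
$$(xy)^p=pZ\qquad\text{and}\qquad x^py^p=\sum p^{a+b}Z_{a,b}$$
both lie in $px+py+pJ$. Apply (7.2) with $u=x^py^p\in L$ and $I=pJ$. It gives $pZ=u*(pc)$ for some $c\in J\subseteq\Gamma'$. ∎

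*Proof of Theorem D.* Call a group with distinguished generators $x,y$ *relatively free* if every substitution of two of its elements for $x,y$ extends to an endomorphism. Every relation between $x$ and $y$ is then a law of the group.

**The first copy of $S$.** The group $\Gamma$ is relatively free, since substitutions extend to endomorphisms of $\mathfrak g$. A substitution acts on $\mathfrak g_N$ through its linear part in $M_2(\mathbb Z_p)$. By Lemma 4 and scaling, there is an $M_2(\mathbb Z_p)$-submodule
$$A\subseteq pL_N,\qquad A\cong{\det}^p\otimes\operatorname{Sym}^{p-2}(\mathbb Z_p^2).$$
It is central and fully invariant in $\Gamma$, and $A/pA\cong S$. By Lemma 5, its elements are $p$-th powers of elements of $\Gamma'$.

The subgroups $\Gamma^{p^k}$ form a base of open neighbourhoods of the identity. So for large $k$, the group $A/pA$ embeds in the finite relatively free group
$$\Gamma_0=\Gamma/\big((pA)\,\Gamma^{p^k}\big).$$
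Call its image $S_0$. By Lemma 5, $\Gamma_0$ satisfies $(xy)^p=x^py^pc(x,y)^p$ for a word $c$ in the derived subgroup of the free group.

**The second copy of $S$.** Let $W$ be the free group on $x,y$ in the variety of metabelian groups of class at most $p$ and exponent dividing $p^2$ whose derived subgroup has exponent dividing $p$. It is finite and maps onto $C_p\wr C_p$. The Hall–Petresco formula gives
$$(xy)^p=x^py^ps,\qquad s\in\gamma_p(W).$$
Here $s\ne1$, since otherwise $W$ would be regular.

As $W$ is metabelian, a left-normed commutator of length $p$ is symmetric in its last $p-2$ entries. It is also multilinear, and alternating in the first two. This gives a surjection $S\to\gamma_p(W)$ compatible with substitutions, which is an isomorphism because $S$ is irreducible. Fix an isomorphism $\varphi:\gamma_p(W)\to S_0$ compatible with substitutions.

**Gluing.** Let $\Delta\le\Gamma_0\times W$ be generated by the pairs $(x,x)$ and $(y,y)$, which we again call $x$ and $y$. It is relatively free, and in it
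$$(xy)^p=x^py^pc(x,y)^p\cdot(1,s).\tag{7.3}$$
So $(1,s)\in\Delta$. By irreducibility, $\Delta$ contains $D_1=1\times\gamma_p(W)$.

The group $\Delta'$ projects onto $\Gamma_0'$, and $W'$ has exponent $p$. Hence every element of $S_0\times1$ is the $p$-th power of an element of $\Delta'$. In particular, $\Delta$ also contains
$$D_2=\{(\varphi(v),v):v\in\gamma_p(W)\}.$$
Both $D_1$ and $D_2$ are central and fully invariant, and $D_1\cap D_2=1$. Put $G_i=\Delta/D_i$. These are finite relatively free $p$-groups on two generators.

By (7.3), $G_1$ satisfies the law
$$(xy)^p=x^py^pc(x,y)^p.$$
Modulo $D_2$ we have $(1,s)\equiv(\varphi(s)^{-1},1)=c_1(x,y)^p$ for a word $c_1$ in the derived subgroup of the free group. So $G_2$ satisfies the law
$$(xy)^p=x^py^pc(x,y)^pc_1(x,y)^p.$$
Each of these laws passes to direct powers and implies regularity. Thus $G_1$ and $G_2$ are V-regular.

Finally, $\Delta$ embeds in $G_1\times G_2$ and maps onto $W$, hence onto $C_p\wr C_p$. Therefore $G_1\times G_2$ is not regular. ∎
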